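# A Two-Thirds Law for Rolling Grain Ripples Under Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Andersen's particle model of rolling grain ripples, the final spacing has been estimated to be proportional to the square root of the excess Shields parameter and independent of the amplitude of the grain motion. The full model, with shadow zones and flow reversal, is here treated rigorously for a random initial bed. The ripples are shown to reach a steady state after finitely many periods, and this state is characterized exactly. At large amplitude the square-root law fails: the spacing grows as the amplitude to the power $2/3+o(1)$, and the length of the shadow zone drops out at this accuracy. Matching upper and lower bounds are proved without any closure assumption.

---

When waves begin to act on a flat bed of sand, the loose grains gather in thin parallel ridges, which Bagnold [1] named *rolling grain ripples*. The ridges then merge, and their spacing increases. The topic of this article is the spacing at which the merging stops.

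The first wavelength to appear on the bed has been studied by linear stability analysis [2–4] and by simulations that resolve the individual grains [5]. The subsequent coarsening has been followed in the laboratory [6,7], where the initial wavelength was also found to depend on the amplitude of the oscillation [7]. For the larger vortex ripples, the final wavelength has been described by models of mass exchange between neighbours [8,9].

For the final spacing of Bagnold's ridges, the closest earlier work is the particle model of Andersen [10]. Each ripple moves with a speed inversely proportional to its height and is slowed in the shadow of its upstream neighbour. From simulations and a heuristic argument, Andersen obtained

$$
\lambda_{eq}=\gamma^2\alpha_s^2\,\frac{d^2\tan\phi}{\lambda_0}\;\propto\; d\sqrt{\theta-\theta_c}. \tag{1}
$$

Here $d$ is the grain diameter, $\phi$ the angle of repose, $\lambda_0$ the initial distance between moving grains, $\alpha_s$ the ratio of shadow length to ripple height, and $\theta-\theta_c$ the excess Shields parameter. The constant $\gamma$ was argued to lie between 1 and 2 and was fitted as 1.40. The amplitude $a_g$ of the motion of a single grain does not appear.

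It will be proved that at large amplitude the same model gives instead

$$
\lambda_{eq}=\left(\frac{4a_g^2\lambda_0}{\tan\phi}\right)^{1/3}\left(\frac{a_g}{\lambda_0}\right)^{o(1)}. \tag{2}
$$

The exponent $2/3$ is familiar from ballistic aggregation, where it was predicted by Carnevale, Pomeau and Young [11] and confirmed by an exact solution [12]. That solution rests on conservation of momentum, which is absent here. Merging dunes with a speed inversely proportional to their height have been simulated [13,14], and rigorous results exist for other one-dimensional coarsening models [15]. These works do not give Eq. (2), and no earlier derivation of it appears to exist.

The mechanism is described in section I. The model and the precise result are stated in section II, and the proof is given in section III. The result is related to physical quantities in section IV and discussed in section V. Section VI concludes.

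## I. The merging of the ripples

Two ripples can be brought together in two ways. One may lie in the shadow of the other, which leads to Eq. (1). They may also simply have different heights. A ripple of height $h$ travels $2a_gd/h$ in half a period, so a low ripple can overtake a high one.

A ripple that has collected the grains from a length $\lambda$ has $h^2=d^2\tan\phi\,\lambda/\lambda_0$. Equating $\lambda$ with $2a_gd/h$ gives the scale in Eq. (2). This is the scaling argument of [11], and it leaves two possibilities open.

First, the ripples might become nearly equal in height and move in parallel, so that merging stops early. Equal heights do develop in a dune model with sand exchange [13]. Second, the shadows act over many periods and might carry the merging much further. The proof consists in excluding both possibilities.

## II. The model

Lengths are measured in units of $\lambda_0$. The cross-sectional area of a ripple, called its mass, is measured in units of $d^2$. Time is replaced by the distance $\tau$ travelled by a free particle of unit mass. The model of [10] then has two parameters,

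$$
S=\frac{\alpha_s d\sqrt{\tan\phi}}{\lambda_0},\qquad D=\frac{2a_g}{\lambda_0\sqrt{\tan\phi}} .
$$

Each half period, called a *stroke*, lasts a time $D$. Let the ripples have positions $x_j$, masses $M_j$ and gaps $g_j=x_{j+1}-x_j$. In the forward and return strokes, respectively,

$$
\dot x_j=\frac{1}{\sqrt{M_j}}\,f\!\left(\frac{g_{j-1}}{S\sqrt{M_{j-1}}}\right),\qquad
\dot x_j=-\frac{1}{\sqrt{M_j}}\,f\!\left(\frac{g_{j}}{S\sqrt{M_{j+1}}}\right). \tag{3}
$$

The linear shadow function is taken as $f(s)=\min(s,1)$, with $f=1$ when there is no upstream neighbour. Ripples that meet merge, and their masses add. The first stroke is forward.

Initially there are $N$ grains on an otherwise empty line. Their masses are independent, with a common bounded density supported in $[1/2,3/2]$. The gaps are independent of each other and of the masses. They have density $\rho e^{-\rho(g-b)}$ for $g>b$, where $0<b<1$ and $\rho=1/(1-b)$, so the mean gap is 1. Taking $b$ close to 1 gives a nearly equidistant row.

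Throughout, $0<S\le S_0$ for a fixed $S_0$. Constants $c,C$ may depend on $S_0$ and on the initial distributions. An event depending on a large parameter $t$ (or $D$) holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(t^{-q})$ for every $q$, uniformly in $S$ and $N$. Polynomially many such events, with uniform bounds, hold together w.o.p.

### A. The result

Let $N(\tau)$ be the number of ripples at time $\tau$. At the beginning of a period, define the *margin* of gap $j$ by

$$
\sigma_j=g_j-S\sqrt{\max(M_j,M_{j+1})}-D\left(M_j^{-1/2}-M_{j+1}^{-1/2}\right)_+ . \tag{4}
$$

The ripples oscillate freely for ever, without entering any shadow, exactly when all $\sigma_j\ge0$. Such a state is called *steady*. If it contains $N_{eq}$ ripples, its mean spacing is $\lambda_{eq}=\lambda_0N/N_{eq}$.

**Theorem.**

(a) *For $D\ge1$ and any $N$, a steady state is reached almost surely after finitely many periods.*

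(b) *Let $\varepsilon>0$, $D\to\infty$ and $N\ge D^2$. Then w.o.p.*

$$
D^{2/3-\varepsilon}\le \frac{N}{N(\tau)}\le D^{2/3+\varepsilon}\qquad\text{for all } D\le\tau\le \exp(D^{1/4}).
$$

*During this interval, all but a fraction $O(D^{-1/24})$ of the grains belong to ripples whose masses lie between the same bounds.*

(c) *If also $N\le\exp(D^{1/5})$, the steady state is reached within this interval w.o.p. Hence $\lambda_{eq}=\lambda_0D^{2/3+o(1)}$, which is Eq. (2).*

### B. Elementary properties

The grains are labelled by $k$. The ripple containing grain $k$ has mass $m_k(\tau)$ and position $y_k(\tau)$. *Cut* $k$ is the boundary between grains $k$ and $k+1$, and it *survives* as long as they belong to different ripples.

*(i) Speeds and sizes.* All speeds are at most $\sqrt2$. In the first stroke nothing moves to the left, so a ripple whose grains have moved at most $\xi$ contains at most $1+\xi/b$ grains. In particular, masses in this stroke are at most $C(1+\tau)$.

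*(ii) Exposure.* Put $e_j=1/(S\sqrt{M_jM_{j+1}})$ when gap $j$ is shorter than the shadow of its upstream ripple, and $e_j=0$ otherwise. The time integral of $e_j$ is the *exposure* of the gap. A ripple shaded by a neighbour of mass $M'$ loses speed at most

$$
S\sqrt{M'}\,e_j . \tag{5}
$$

*(iii) Turning points.* Let the phase $\psi$ rise from 0 to $D$ in a forward stroke and fall back in a return stroke. The turning points of a ripple are

$$
x^-=x-\psi/\sqrt M,\qquad x^+=x+(D-\psi)/\sqrt M .
$$

They are constant in free motion. They move right only when the ripple is shaded from the right, and left only when it is shaded from the left, at a rate bounded by (5). At a merger, the new interval $[x^-,x^+]$ lies inside both old intervals. Applied to the two outermost ripples, this shows that the total length $L=\sum_jg_j$ satisfies $L(\tau)\le L(0)+2D$.

## III. Solution of the model

### A. The distribution of the gaps

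The starting point is that the gaps never become sharply tuned, however many mergers have occurred.

**Lemma 1.** *Condition on the initial masses and on the set of cuts that survive at a fixed time $t$. If there are $r$ ripples, the gaps have joint density at most $\rho^{r-1}$. The conditional density of any one gap, given the others, is at most $\rho$.*

*Proof.* In a forward stroke,

$$
\dot g_j=a_j(g_j)-a_{j-1}(g_{j-1}),\qquad a_j(g)=M_{j+1}^{-1/2}f\big(g/(S\sqrt{M_j})\big),
$$

with $a_0=M_1^{-1/2}$. The return stroke is the mirror image. The vector field is Lipschitz, and its divergence is $\sum_je_j$. Gap $j$ closes with speed $a_{j-1}(g_{j-1})\in(0,\sqrt2]$.

Prescribe the cuts that close, their closing times $s_1,\dots,s_p$, and the gaps $g(t)$. Run the equations backwards, inserting a zero gap at each $s_i$. In reversed time, positive gaps stay positive and an inserted gap opens at once. The construction therefore gives exactly the initial states with the prescribed history. Simultaneous mergers correspond to families with fewer parameters and have probability zero.

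Let $v_i$ be the closing speeds and $X$ the total exposure of all gaps. Liouville's formula between mergers, and the flux through the face $g_j=0$ at each merger, give

$$
dg(0)=e^{-X}\,v_1\cdots v_p\;ds_1\cdots ds_p\;dg(t). \tag{6}
$$

This change of variables is familiar from hard-sphere dynamics [16].

Now increase one final gap by $\ell>0$, keeping the $s_i$ fixed. The reversed equations $\dot g_j=a_{j-1}(g_{j-1})-a_j(g_j)$ are cooperative, because each $a_j$ is nondecreasing. By the comparison principle [17], no earlier gap decreases.

The sum of the increases remains at most $\ell$. Indeed, in reversed time $L$ has derivative $a_0$ minus a nondecreasing function of the last gap, and inserting a zero gap does not change $L$.

Consequently no $v_i$ decreases, $X$ does not increase, and the initial density is multiplied by at least $e^{-\rho\ell}$. Integrating over the closing times shows that the density $p$ of $g(t)$ obeys

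$$
p(\dots,g_j+\ell,\dots)\ge e^{-\rho\ell}\,p(\dots,g_j,\dots).
$$

Integration over $\ell>0$, in one coordinate or in all of them, gives the two bounds. ∎

The lemma plays the part of Wegner's estimate in the theory of disordered systems [18]. Since shading expands phase volume, it limits how much shading can occur.

**Lemma 2.** *Let $X$ be the total exposure between times $t$ and $T>t$, with $T\ge1$. Under the conditioning of Lemma 1,*

$$
\mathbb E\,\exp\big(X-L(T)/T\big)\le(3\rho T)^{r}. \tag{7}
$$

*Proof.* Use (6) between $t$ and $T$, bounding the density at time $t$ by $\rho^{r-1}$. The factors $e^{X}$ and $e^{-X}$ cancel. Each cut that closes contributes at most $\sqrt2\,T$. Each surviving cut contributes $\int_0^\infty e^{-g/T}dg=T$. Summing over the sets of closing cuts gives at most $[(1+\sqrt2)\rho T]^{r-1}$. ∎

### B. The steady state

Consider $P$ periods, so that $T=2DP$, and put $\chi=P^{-1/2}$. By (7) with $t=0$ and Jensen's inequality, $\mathbb EX\le CN\log(3\rho T)$. At most $N$ periods contain a merger, and at most $X/\chi$ have total exposure above $\chi$.

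In any other period, each gap is shaded for a time at most $CN\chi$. Each ripple therefore deviates from free motion by at most $CN\chi$.

Put $\zeta=C'N\chi$ with $C'$ large, and suppose $\zeta\le1$. If some margin were below $-\zeta$ at the start of such a period, that gap would be shaded for a time at least $\zeta/(2\sqrt2)$, since free gaps change at speed at most $\sqrt2$. This is impossible for large $C'$.

Such a period therefore starts either in a steady state or with some $\sigma_j\in[-\zeta,0)$. By Lemma 1, the latter has probability at most $N\rho\zeta$ for each period.

If the system is not steady at time $T$, none of the $P$ periods started in a steady state. Counting these periods and taking expectations gives

$$
\mathbb P(\text{not steady at }T)\le\frac NP+\frac{\mathbb EX}{P\chi}+N\rho\zeta\le \frac{CN^2\log(3\rho T)}{\sqrt P}. \tag{8}
$$

The final bound is trivial if $\zeta>1$. Letting $P\to\infty$ proves part (a). Taking $P=\lfloor\exp(D^{1/4})/2D\rfloor$ proves the first assertion of part (c).

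### C. The first stroke

In this subsection the stroke is continued indefinitely, and the row of grains is infinite in both directions.

This system is well defined. By (i), an initial gap longer than $C(1+T)$ is never shaded before time $T$, and the two sides evolve independently until then. Such a gap is called *wide for $T$*. Wide gaps have positive probability, so they divide the row into finite pieces. In particular, probability bounds that are uniform in $N$ pass to the infinite row.

For $0\le\beta\le2/3$, consider the statement

> $A(\beta)$: for every $\varepsilon>0$, $m_0(t)\ge t^{\beta-\varepsilon}$ w.o.p.

The statement $A(0)$ is trivial. The exponent will be raised step by step to $2/3$, in the spirit of bootstrap multiscale analysis [19].

Suppose $A(\beta)$ holds. Apply it at dyadic times above $t^{\varepsilon/2}$, use $m_k\ge1/2$ at earlier times, and integrate the speed. This shows that w.o.p., for all $|k|\le t^2$ and $\tau\le t$,

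$$
m_k(\tau)\ge t^{-\varepsilon}\tau^\beta,\qquad y_k(\tau)-y_k(0)\le t^{\varepsilon}\tau^{1-\beta/2}. \tag{9}
$$

By stationarity, the survival probability of a cut is the expected reciprocal number of grains in the ripple of grain 0. Thus, for large $t$,

$$
\mathbb P(\text{cut 0 survives at }t)\le t^{-\beta+\varepsilon}. \tag{10}
$$

#### 1. The distance lost in the shadows

The *lag* of grain $k$ over a time interval is $\int(m_k^{-1/2}-\dot y_k)\,d\tau$.

**Lemma 3.** *W.o.p. the following holds for all $|k|\le t^2$ and all subintervals of $[0,t]$. If the ripple of grain $k$ merges $p$ times in the interval, and its left neighbour always has mass at most $M'$, then the lag is at most $C(p+1)\sqrt{M'}\log^2t$.*

*Proof.* Fix a cut and integers $s<s'\le t$. Consider the event that the cut survives, the ripple on its right does not merge during $[s,s']$, and the exposure of the gap during $[s,s']$ exceeds $\log^2t$.

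Work in a finite row, and condition as in Lemma 1 at time $s$, and on all other gaps. Until the cut closes, the ripples on its left move independently of the remaining variable $g(s)$. On the event considered, the gap therefore solves a scalar equation with given coefficients. The solution map of this equation is increasing, and

$$
\partial g(s')/\partial g(s)=\exp(\text{exposure}).
$$

The gap was shaded at some moment, so (i) gives $0<g(s')\le Ct$. The relevant values of $g(s)$ thus have measure at most $Ct\,e^{-\log^2t}$. By Lemma 1, the event has probability at most $\rho$ times this.

Take a union over $s$, $s'$ and the cuts in $[-2t^2,2t^2]$. Between successive mergers, apply (5) from the first integer time to the last. The two remaining fractions of a time unit cost at most $2\sqrt2$. ∎

#### 2. The range of dependence

A chain of overlapping shadows transmits influence without delay. Nevertheless, the range of dependence is not much greater than the distance travelled by a ripple.

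**Lemma 4.** *Assume $A(\beta)$ with $\beta>0$, and let $R=\lceil t^{1-\beta/2+\varepsilon}\rceil$. W.o.p. the members and the trajectory of the ripple of grain 0, up to time $t$, are unchanged if the row is reduced to any interval of labels containing $[-R,R]$.*

*Proof.* We may assume that $\varepsilon$ is small. Put $\eta=\varepsilon/3$ and $\xi=t^{1-\beta/2+\eta}$, and use (9) with $\eta$ in place of $\varepsilon$.

Choose $\kappa>0$ with $S_0\sqrt{3\kappa/2}\le b/2$. By (10), there is a constant $T_0\ge1$ at which a cut survives with probability at most $\kappa/4$.

Let $Y_k$ be the indicator that cut $k$ survives at $T_0$, or that on one side of it none of the nearest $K_0$ gaps is wide for $T_0$. These variables have a fixed finite range of dependence. Their mean is at most $\kappa/2$ for large $K_0$. Apply Hoeffding's inequality to suitably spaced subsequences. It follows that w.o.p. every interval of $\ell\ge t^\eta$ cuts in $[-2t,2t]$ contains at most $\kappa\ell$ cuts surviving at $T_0$. Each such interval also contains a wide gap w.o.p.

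First remove the grains on the left. Call a cut a *front* if it survives in both systems and the systems agree to its right. At time $T_0$, a wide gap provides a front in $[-R,-R+t^\eta]$.

Consider a stage from time $T\ge T_0$ to $\min(2T,t)$. At time $T$, mark the first ripple to the right of the front. Thereafter, mark the first unmarked ripple as soon as it touches the shadow of its left neighbour in either system. The unmarked ripples evolve identically in both systems, so the right end of the last marked ripple is a front.

Let $Q_1,Q_2,\dots$ be the marked ripples, as they are at their marking times $\tau_i$, with positions $p_i$ and masses $M_i$. By (9), any ripple that later contains $Q_i$ has speed at most $v=t^{\eta/2}T^{-\beta/2}$, in either system. Put $q_i=p_i-v(\tau_i-T)$.

The ripple whose shadow reaches $Q_{i+1}$ is of one of two kinds. If it contains $Q_1$, then (i) gives $q_{i+1}\le q_1+C\sqrt t$. Otherwise it is the union of $Q_l,\dots,Q_i$ for some $l$, and

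$$
q_{i+1}\le q_l+S\big(\sqrt{M_l}+\dots+\sqrt{M_i}\big).
$$

By induction,

$$
q_{i+1}\le q_1+C\sqrt t+S\sum_{l\le i}\sqrt{M_l}. \tag{11}
$$

Let $Q_1,\dots,Q_i$ contain $\ell\ge t^\eta$ grains in total. Then $i\le\kappa\ell$. By the Cauchy–Schwarz inequality, the last term of (11) is at most $S\sqrt{3i\ell/2}\le b\ell/2$.

If $k$ is the first grain of $Q_1$, then $p_{i+1}\ge y_k(0)+b\ell$ and $p_1\le y_k(0)+\xi$. Also $vT\le\xi$ and $\sqrt t\le\xi$. Hence (11) gives $\ell\le C\xi$. The last marked ripple has at most $C\xi$ grains by (i), so the front advances by at most $C\xi$ labels in the stage.

There are $O(\log t)$ stages, and $t^\eta+C\xi\log t<R/2$ for large $t$. The front therefore remains to the left of grain 0.

Finally remove the grains on the right. In a forward stroke no ripple enters the half-line $x<y_R(0)$, and ripples are slowed only from the left. The motion in this half-line is therefore unaffected. Grain 0 stays in it because $\xi<bR$. ∎

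#### 3. Rows of equal masses

The next lemma shows that locally determined cuts cannot divide a long row into nearly equal masses.

**Lemma 5.** *Let $E_k$ be the translates of an event of probability $p$ that depends only on the initial masses of grains $k-R,\dots,k+R$ and the gaps between them. Fix an interval $I$ of length $w$. Consider sequences $k_0<\dots<k_J$ such that*

- *$0\le k_0\le t$ and $k_{i+1}-k_i\ge2R+2$;*
- *every $E_{k_i}$ occurs;*
- *each group of grains $(k_i,k_{i+1}]$ has total mass in $I$.*

*The probability that such a sequence exists is at most $(t+1)(Cwp)^J$.*

*Proof.* Let $\Sigma_l$ be a sum of $l$ independent grain masses. An interval of length 1 contains at most three partial sums of such masses. Conditioning on all terms but the last therefore shows that $\sum_{l\ge1}\Sigma_l$, understood as the sum of the laws of the $\Sigma_l$, has density at most three times the bound on the mass density. Thus

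$$
\sum_{l\ge1}\mathbb P(\Sigma_l\in I')\le Cw
$$

for every interval $I'$ of length $w$.

The windows $[k_i-R,k_i+R]$ are disjoint, and the joint law of their contents does not depend on the $k_i$. Condition on these contents. The mass of each group is then a known number plus an independent $\Sigma_l$, where $l=k_{i+1}-k_i-2R-1\ge1$.

Summing over the $J$ values of $l$ gives a factor $(Cw)^J$. The events $E_{k_i}$ give a factor $p^{J+1}$, and there are at most $t+1$ choices of $k_0$. ∎

#### 4. The growth exponent

**Lemma 6.** *Let $0\le\beta<2/3$ and $\delta=1-3\beta/2$. Then $A(\beta)$ implies $A(\beta+\delta^2/20)$.*

*Proof.* Put

$$
u=t^{\delta^2/20},\qquad n=ut^\beta,\qquad B=t^{1-\beta/2},\qquad K=\lfloor B/u^2\rfloor .
$$

Then $B/t^\beta=t^\delta\ge u^{20}$ and $B/\sqrt t\ge u^{10}$.

Work on the event that (9) holds with $t^\varepsilon=u$, that Lemma 3 holds, and that $y_K(0)-y_0(0)\le2K$. This event has overwhelming probability. Suppose that $m_0(t)<n$. It will be shown that this forces a long row of nearly equal masses.

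*Step 1: the ripples ahead are light.* By (9), the ripple of grain 0 merges at most $Cu^2$ times during $[t/2,t]$. Its lag is at most $Cu^3\sqrt t\le CB/u^7$. Since its free speed exceeds $n^{-1/2}$, it moves at least $B/(3\sqrt u)$.

The order of the grains is preserved. Every grain $k\in[0,K]$ has therefore moved at least $B/(3\sqrt u)-2K$ by time $t$. By (9), at most $B/u$ of this distance was covered before the time $T=t/u^3$. At least $B/(4\sqrt u)=t/(4\sqrt n)$ was covered afterwards, at speed at most $m_k(T)^{-1/2}$. Hence

$$
cn/u^4\le m_k(\tau)\le16n\qquad(0\le k\le K,\quad T/2\le\tau\le T),
$$

where the lower bound comes from (9).

Each of these ripples merges at most $Cu^4$ times during $[T/2,T]$. For $k\in[K/2,K]$, the left neighbour also has mass at most $16n$, since $K\gg n$. The lag of such a grain over $[T/2,T]$ is therefore at most $Cu^5\sqrt n$.

*Step 2: some window of grains moves together.* Divide $[T/2,T]$ into $\lceil u\rceil$ equal steps, each of duration at least $ct/u^4$. Divide $[K/2,K]$ into windows of $\lceil u^2n\rceil$ grains, discarding any remainder.

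At any time, the spatial lengths of the windows add up to at most $2K+uB\le Cu^3K$. Sum this over the endpoints of the steps. There are at least $cK/(u^2n)$ windows, so one of them has length at most $Cu^6n$ at every endpoint.

For any two grains of this window, the averages of $m_k^{-1/2}$ over any step then differ by at most

$$
C\Delta\,n^{-1/2},\qquad \Delta=u^{10}n^{3/2}/t\le u^{-8}. \tag{12}
$$

This bound includes the lags from Step 1.

*Step 3: the masses are nearly equal.* Fix one grain of the window. Its free speed is nonincreasing and changes by a factor at most $Cu^2$ during $[T/2,T]$. As there are $\lceil u\rceil$ steps, there are three consecutive steps over which it changes by a factor at most 1.01.

Consider any grain of the window during the middle step. By monotonicity, its free speed lies between its averages over the first and third steps. By (12), all masses in the window throughout the middle step are within a factor 1.1 of one another.

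No two of these ripples can then merge during the middle step. Apart from the two outermost ones, they have constant masses. Applying (12) once more shows that these masses all equal $M(1+O(\Delta))$, for a common $M\le16n$.

Collect the ripples into consecutive groups of $\lceil un/M\rceil$. This gives at least $cu$ groups, each of mass comparable to $un$. Their masses lie in a common interval of length

$$
w=C\Delta un=Cu^{27/2}\,t^{5\beta/2-1}.
$$

The cuts between the groups survive at time $T/2$.

*Step 4: this is improbable.* Put $t'=t^{\beta/(1-\beta/2)}$. Since $t/t'\ge u^{20}$, we have $t'\le T/2$.

If $\beta>0$, take $R=\lceil n\rceil$. Let $E_k$ be the event that cut $k$ survives at $t'$ in the isolated row $[k-R,k+R]$. The time $t'$ is a positive power of $t$, and $n=u\,t'^{\,1-\beta/2}$. By Lemma 4, w.o.p. all the cuts of Step 3 satisfy $E_k$. By Lemma 4 and (10), $p=\mathbb P(E_0)\le u\,t'^{-\beta}$.

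If $\beta=0$, take $R=0$ and let $E_k$ be the certain event. The same bound on $p$ holds.

In both cases the groups contain more than $2R+2$ grains. The identity

$$
\frac{5\beta}{2}-1-\frac{\beta^2}{1-\beta/2}=-\frac{(1-3\beta/2)^2}{1-\beta/2} \tag{13}
$$

gives $wp\le Cu^{29/2}t^{-\delta^2}\le Cu^{-5}$.

Cover the possible group masses by polynomially many overlapping intervals of length $2w$. By Lemma 5, the configuration of Step 3 has probability at most $t^C(Cu^{-5})^{cu}$. This is smaller than any power of $1/t$. Thus $m_0(t)\ge n$ w.o.p. ∎

Starting from zero, the iteration $\beta\mapsto\beta+(1-3\beta/2)^2/20$ increases to $2/3$. Hence $A(2/3)$ holds. Together with (9) and (i), it shows that w.o.p.

$$
t^{2/3-\varepsilon}\le m_0(t)\le t^{2/3+\varepsilon},\qquad y_0(t)-y_0(0)\le t^{2/3+\varepsilon}. \tag{14}
$$

### D. The later strokes

We return to $N\ge D^2$ grains. Fix $0<\varepsilon<1/32$, and put

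$$
n=D^{2/3},\qquad H=n^{1+2\varepsilon},\qquad T=\exp(D^{1/4}).
$$

Call a grain *regular* if, at time $D$, its ripple has mass at least $n^{1-\varepsilon}$ and it has moved at most $n^{1+\varepsilon}$. By (14) and Lemma 4, each grain more than $D$ labels from the ends is regular w.o.p. By Markov's inequality, w.o.p. at most $N/D^3$ of these interior grains are irregular. Therefore

$$
N(D)\le CNn^{-1+\varepsilon}. \tag{15}
$$

Since $N(\tau)$ never increases, this gives the lower bounds in part (b). It remains to show that the later strokes cause little further coarsening.

#### 1. The choice of reference grains

Give each cut a weight equal to $S\sqrt H$ times its exposure during $[D,T]$. By (5), this weight bounds the drift caused across the cut by neighbours of mass at most $H$.

We have $L(0)\le2N$ w.o.p., and $\log T=n^{3/8}$. Equation (7), Markov's inequality and (15) show that w.o.p. the total exposure is at most $CNn^{-5/8+\varepsilon}$. The total weight is thus at most

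$$
CNn^{-1/8+2\varepsilon}\le CNn^{-1/16}. \tag{16}
$$

Call grain $k$ *good* if the following two conditions hold, with the origin chosen so that $y_k(0)=k$.

1. For every grain $l$, the turning points of its ripple satisfy $|y_l^\pm(D)-l|\le(H+|l-k|)/100$.
2. For every $r\ge0$, the cuts adjoining the grains $k-r,\dots,k+r$ have total weight at most $(H+r)/100$.

For a regular grain, $|y_l^\pm(D)-y_l(0)|\le2n^{1+\varepsilon}$. For any grain, this quantity is at most $\sqrt2D$. Condition 1 therefore holds if there is no irregular grain within $300D$ labels of $k$, and if

$$
|y_l(0)-l|\le(H+|l-k|)/200\qquad\text{for all }l.
$$

The last inequality holds w.o.p. for each $k$, by Chernoff's bound. By Markov's inequality, condition 1 fails for at most $CN/D$ grains w.o.p.

The discrete Hardy–Littlewood maximal inequality bounds the number of grains violating condition 2 by a constant times the total weight. By (16), all but a fraction $O(n^{-1/16})=O(D^{-1/24})$ of the grains are good.

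#### 2. The displacement of the grains

For any grain $l$ and any time $\tau\in[D,T]$, there is a grain $z\ge l$ such that

$$
y_l(\tau)\le y_z(\tau)\le y_l^+(D)+\frac{z-l}{100}+W(l,z), \tag{17}
$$

where $W(l,z)$ is the total weight of the cuts $l,\dots,z$.

To see this, place a marker in the ripple of grain $l$ at time $D$, and always keep it on the last grain of its ripple. Whenever that ripple is shaded from the right by a neighbour of mass $M>H$, transfer the marker to the neighbour.

At such a transfer, the right turning point of the marked ripple increases by at most

$$
S\sqrt M+D/\sqrt M\le M\big(SH^{-1/2}+DH^{-3/2}\big).
$$

For large $D$, this is less than one hundredth of the number of grains in the neighbour. The neighbours involved consist of disjoint sets of labels in $(l,z]$, where $z$ is the current marker.

Between transfers, property (iii) shows that the right turning point increases only through shading by a neighbour of mass at most $H$. These increases are bounded by $W(l,z)$. This proves (17). Its mirror image holds for motion to the left.

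**Lemma 7.** *If $k$ is good, then $|y_l(\tau)-l|<H+|l-k|/2$ for every $l$ and all $\tau\in[D,T]$.*

*Proof.* The inequalities hold at time $D$. Suppose that equality first occurs at time $\tau$. By symmetry, assume $y_l(\tau)-l=H+|l-k|/2$.

Take $z$ from (17), and write $r=|l-k|$ and $s=z-l$. Conditions 1 and 2 give

$$
y_z(\tau)-l\le(H+r+s)/50 .
$$

Since $\tau$ is the first time of equality, also

$$
y_z(\tau)-l\ge s-H-(r+s)/2 .
$$

Together these imply $s\le3(H+r)$. Hence

$$
y_l(\tau)-l\le y_z(\tau)-l\le 4(H+r)/50<H+r/2,
$$

which is a contradiction. ∎

If grain $l$ belongs to the same ripple as a good grain $k$, Lemma 7 gives $|l-k|<2H+|l-k|/2$. Thus $|l-k|<4H$, and the ripple contains at most $9H$ grains.

At least half of the grains are good, so $N(T)\ge N/(18H)$. As $\varepsilon$ can be arbitrarily small, this proves the upper bounds in part (b). Together with (8), it completes the proof of the theorem.

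## IV. Relation to physical quantities

In physical units, the condition for a steady state, evaluated at the start of a forward stroke, reads

$$
x_{j+1}-x_j\ \ge\ \alpha_s\max(h_j,h_{j+1})+2a_gd\left(\frac1{h_j}-\frac1{h_{j+1}}\right)_+ . \tag{18}
$$

Equation (1) comes from the first term alone. The second term vanishes for ripples of equal height. The theorem shows that at large amplitude the heights do not become equal enough for it to be neglected.

The assumption that $S$ is bounded is natural. The distance $\lambda_0$ cannot be much smaller than $d$, and $\alpha_s<16$ according to [10]. Thus $S$ is at most about 13, whereas $D$ increases without limit with the wave period.

The bed-load argument of [10] gives $\lambda_0/d=\sqrt{\pi\tan\phi/[6(\theta-\theta_c)]}$. Up to the factor $D^{o(1)}$, Eq. (2) becomes

$$
\frac{\lambda_{eq}}{d}\sim\left(\frac{a_g}{d}\right)^{2/3}(\theta-\theta_c)^{-1/6}. \tag{19}
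$$

In the same argument, $a_g$ is proportional to $u_f(1-\sqrt{\theta_c/\theta})/\omega$, where $u_f$ is the friction velocity and $\omega$ the angular frequency. For a given sand and a fixed Shields parameter, the spacing therefore grows as the wave period to the power $2/3+o(1)$. Equation (1) predicts no dependence on the period.

## V. Discussion of the results

In scaled units, Eq. (1) reads $\lambda_{eq}/\lambda_0=\gamma^2S^2$. The theorem shows that no bounded $\gamma$ can describe the model at all amplitudes.

Comparing the two scales suggests a crossover near $D\sim S^3$, although this is an estimate and has not been proved. The basic example of [10] has $S\approx2.5$ and $\gamma^2S^2\approx12$. Varying $a_g/d$ from 20 to 50, as was done there, changes $D^{2/3}$ from about 6 to 11. The weak dependence on amplitude in those simulations is therefore consistent with the present result.

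Close to the threshold of motion, and at fixed frequency, $a_g$ is proportional to $\theta-\theta_c$. Provided $D$ remains large, Eq. (19) then also gives a square root of $\theta-\theta_c$. Observing a square root thus does not identify the mechanism. A test should vary the period at a fixed Shields parameter. No comparison with measurements has been made here.

The theorem determines the exponent, but neither the prefactor nor the size of the $o(1)$ correction. It does not decide whether Eq. (1) is asymptotically correct for $D\ll S^3$. For $N>\exp(D^{1/5})$ it gives the spacing over the stated time interval, but not necessarily in the final state. As in [10], the entrainment of new grains and the transition to vortex ripples are outside the model.

## VI. Conclusion

The particle model of rolling grain ripples reaches a steady state, described by Eq. (18), after finitely many periods. At large amplitude the mean spacing is $(4a_g^2\lambda_0/\tan\phi)^{1/3}$, up to a factor $(a_g/\lambda_0)^{o(1)}$. To this accuracy it is established in the first half period, and the subsequent action of the shadow zones does not change the exponent.
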